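\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Ack}{Ack}
\DeclareMathOperator{\err}{err}

\title{A Short Proof of the Tight Bound for Hypergraph Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

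\begin{abstract}
The regularity lemma for $k$-uniform hypergraphs produces partitions whose size is bounded by a function at level $k$ of the Ackermann hierarchy. Moshkovitz and Shapira proved that such bounds are necessary, even for a very weak notion of regularity.

We give a short and self-contained proof of their theorem. In place of the graph construction on which their argument rests we use a tensor product of linear codes, which we analyse by estimating one probability in two ways. The proof also allows the error parameter to be raised from $2^{-16^k}$ to $2^{-13k}$.
\end{abstract}

\section{Introduction}

Ruzsa and Szemer\'edi~\cite{RuzsaSz} showed that Roth's theorem follows from the regularity method for graphs~\cite{Szemeredi}. The wish to treat longer progressions in the same way led to regularity lemmas for $k$-uniform hypergraphs, or \emph{$k$-graphs}. The case $k=3$ is due to Frankl and R\"odl~\cite{FranklRo}. Versions for every $k$ were found by Gowers~\cite{Gowers07}, by Nagle, R\"odl, Schacht and Skokan~\cite{NagleRoSc,RodlSk}, by Tao~\cite{Tao} and by R\"odl and Schacht~\cite{RodlSc}.

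The bounds in these lemmas climb one level of the Ackermann hierarchy with each increase of $k$. To be precise, let $\Ack_1(x)=2^x$, and let $\Ack_{k+1}(x)$ be the result of applying $\Ack_k$ to the number $1$ a total of $x$ times. The partitions obtained for $k$-graphs then have size of $\Ack_k$-type. For graphs, Gowers~\cite{Gowers97} proved that nothing better is possible, and a short proof of this fact was later given in~\cite{MS16}. The general case, which had been predicted by Tao, was settled by Moshkovitz and Shapira~\cite{MSI,MSII,MS19}. They introduced a very weak notion called \emph{$\ang{\delta}$-regularity} and proved the following.

\begin{theo}[Main result, informal statement]\label{thm:informal}
For every $k\ge2$ there is $\delta>0$ such that $\ang{\delta}$-regular partitions of $k$-graphs of density $p$ may need a number of clusters that is of $\Ack_k$-type in $\log(1/p)$.
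\end{theo}

The proof in~\cite{MSII} is an induction on $k$ that repeatedly invokes a difficult lemma on bipartite graphs, the \emph{core construction}, whose proof can be found in~\cite{MS19}. Our purpose is to prove the theorem from scratch and in a few pages. The main point is that a plain tensor product, with one factor for each halving of the density, can serve as the core construction. Its analysis needs no induction on the levels of the construction, apart from the usual tensorization of a norm inequality. The only outside result we use is Hoeffding's bound for the binomial distribution.

The formal statement, Theorem~\ref{thm:main}, contains the main theorem of~\cite{MSII} and has somewhat better constants. That theorem is used in~\cite{MSII} as a black box to obtain an $\Ack_k$-type lower bound for the lemma of R\"odl and Schacht. We do not repeat this deduction.

\subsection{Paper overview}

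Section~\ref{sec:define} contains the definitions, the formal statement of the theorem, and the statement of our core lemma, Lemma~\ref{lem:core}. In Section~\ref{sec:LB} we derive the theorem from the core lemma, and in Section~\ref{sec:core} we prove the core lemma. The last two sections can be read in either order.

\paragraph{How is this paper related to earlier work?}
The overall plan is that of Moshkovitz and Shapira~\cite{MSII}. From them we take the idea of a one-sided lemma for graphs, its application with a set of $(r-1)$-tuples as one side, the averaging that passes to a single colour class (Claim~\ref{claim:colour}), and the splitting of each vertex class in two in order to remove the one-sidedness. Forcing a regular partition to refine finer and finer partitions, approximately, goes back to Gowers~\cite{Gowers97}. Binary blocks of tower-type lengths, coupled by inner products with the vectors of a random code, were used for arithmetic regularity by Hosseini, Lovett, Moshkovitz and Shapira~\cite{HLMS}, building on Green~\cite{Green}. Claim~\ref{claim:code} is a slight variant of a claim in~\cite{HLMS}. Claim~\ref{claim:hyper} is a hypercontractive inequality in the style of Bonami~\cite{Bonami}; its tensorization and its application to small sets are standard (see~\cite{ODonnell}). Our contribution is Lemma~\ref{lem:core} and its proof, together with the simpler recursion that it permits.

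\section{$\ang{\delta}$-regularity and Proof Overview}\label{sec:define}

\subsection{Preliminary definitions}

A $k$-partite $k$-graph on vertex classes $(V_1,\ldots,V_k)$ is identified with a set $H\sub V_1\times\cdots\times V_k$, and its \emph{density} is $|H|/\prod_h|V_h|$. For a bipartite graph $G$ we write $e_G(A,B)=|G\cap(A\times B)|$ and $d_G(A,B)=e_G(A,B)/|A||B|$. The members of a partition are called \emph{cells}, and $\Q\prec\P$ means that each cell of $\Q$ lies in a cell of $\P$. A map between finite sets is \emph{uniform} if all points of the target have the same number of preimages. If $\xi=(\xi_1,\ldots,\xi_m)$ is a map into a product, then $\xi_{\le j}=(\xi_1,\ldots,\xi_j)$.

The definitions in this subsection and the next are those of~\cite{MSII}, in different notation.

\begin{definition}[$t$-partition]
A \emph{$t$-partition} $\P$ on $V$ consists of partitions $\P^{(1)},\ldots,\P^{(t)}$. Here $\P^{(1)}$ is a partition of $V$, whose cells are called \emph{clusters}. For $2\le r\le t$, $\P^{(r)}$ is a partition of the family of $r$-sets that meet $r$ distinct clusters. We require that whenever two $r$-sets lie in the same cell of $\P^{(r)}$, their $(r-1)$-subsets lie in the same $r$ cells of $\P^{(r-1)}$.
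\end{definition}

By induction on $r$, each $F\in\P^{(r)}$ lies in a product of $r$ clusters. If $r\ge2$ and $Z$ is one of these clusters, then a single cell $F_Z\in\P^{(r-1)}$ contains $e\sm Z$ for all $e\in F$. (The $r$ cells $F_Z$ form what~\cite{MSII} calls the polyad underlying $F$.) We may therefore regard $F$ as a bipartite graph on $(F_Z,Z)$.

\subsection{$\ang{\delta}$-regularity of graphs and hypergraphs}

It is convenient to give the two roles of $\delta$ separate names.

\begin{definition}[graph regularity]
A bipartite graph $G$ is \emph{$\ang{\delta}$-regular on $(A,B)$} if $d_G(A',B')\ge\frac12 d_G(A,B)$ whenever $A'\sub A$, $B'\sub B$, $|A'|\ge\delta|A|$ and $|B'|\ge\delta|B|$.

Let $G\sub X\times Y$, and let $\P$ and $\Q$ be partitions of $X$ and $Y$. The pair $(\P,\Q)$ is \emph{$\ang{\delta,\eps}$-regular for $G$} if there is $G'\sub X\times Y$ with $|G\triangle G'|\le\eps|G|$ that is $\ang{\delta}$-regular on $(P,Q)$ for all $P\in\P$ and $Q\in\Q$.
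\end{definition}

\begin{definition}[$\ang{\delta}$-regular partition]\label{def:regular}
Let $H\sub V_1\times\cdots\times V_k$, and let $\P$ be a $(k-1)$-partition on $\bigcup_h V_h$ with $\P^{(1)}\prec\{V_1,\ldots,V_k\}$. We call $\P$ a \emph{$\ang{\delta}$-regular partition of $H$} if the following hold.
\begin{enumerate}
\item[(i)] $\P$ is \emph{$\ang{\delta}$-good}: for $2\le r\le k-1$, each $F\in\P^{(r)}$ is $\ang{\delta}$-regular on $(F_Z,Z)$ for each of its $r$ clusters $Z$.
\item[(ii)] For each $1\le h\le k$, regard $H$ as a bipartite graph between $\prod_{h'\ne h}V_{h'}$ and $V_h$. Then the partitions of these two sets given by $\P^{(k-1)}$ and $\P^{(1)}$ form a $\ang{\delta,\delta}$-regular pair for this graph.
\end{enumerate}
\end{definition}

All of these conditions become weaker as $\delta$ grows.

\subsection{Formal statement of the main result}

\begin{theo}[Main result]\label{thm:main}
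For all $k\ge2$ and $s\ge1$ there are a $k$-partite $k$-graph $H$ of density exactly $2^{-s}$, with vertex classes of equal size, and a partition $\V_0$ of $V(H)$ into $2^{11}k$ sets, such that every $\ang{2^{-13k}}$-regular partition $\P$ of $H$ with $\P^{(1)}\prec\V_0$ satisfies $|\P^{(1)}|\ge\Ack_k(s)$.
\end{theo}

The main theorem of~\cite{MSII} asserts the same lower bound with density $2^{-s-k}$, with $|\V_0|\le2^{200}k$ and for $\ang{2^{-16^k}}$-regular partitions. It follows by applying Theorem~\ref{thm:main} with $s+k$ in place of $s$, since $16^k\ge13k$ and $\Ack_k$ is increasing.

\subsection{The core construction and proof overview}

We measure approximate refinement by a probability.

\begin{definition}[error]
Let $\P$ be a partition of a finite set $X$ and let $\phi$ be a map defined on $X$. Choose $x\in X$ uniformly, and then choose $x'$ uniformly from the cell of $x$. We put
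$$\err(\P,\phi)=\Pr[\phi(x)\ne\phi(x')]\;.$$
\end{definition}

Clearly $\err(\P,\psi)\le\err(\P,\phi)$ if $\psi$ is a function of $\phi$. Moreover, if $\phi$ is a uniform map onto a set of size $t$, then
\begin{equation}\label{eq:count}
1-\err(\P,\phi)\le\sum_{P\in\P}\frac{|P|}{|X|}\cdot\frac{|X|/t}{|P|}=\frac{|\P|}{t}\;.
\end{equation}

Our building block is a linear code.

\begin{claim}\label{claim:code}
For $d\ge64$ there are $8d$ distinct nonzero vectors in $\FF^d$ such that, for every nonzero $a\in\FF^d$, at least a quarter of these vectors $u$ satisfy $\ang{a,u}=1$.
\end{claim}

\begin{proof}
Choose the vectors independently and uniformly. The probability that one is zero or two coincide is at most $(8d)^2 2^{-d}$. Hoeffding's bound says that a $\mathrm{Bin}(t,\frac12)$ variable is at most $t/2-\lambda$ with probability at most $e^{-2\lambda^2/t}$. So a given $a\ne0$ violates the last requirement with probability at most $e^{-d}$. Finally, $(8d)^2 2^{-d}+2^de^{-d}<1$.
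\end{proof}

Define
$$n_1=10,\qquad n_{i+1}=2^{n_i-4},\qquad \Omega_i=\FF^{n_i}\;.$$
The sequence $n_i$ is strictly increasing, and $n_i>i$. Write the elements of $\Omega_i$ as pairs $(z,w)$ with $z\in\FF^{n_i-1}$ and $w\in\FF$. There are $8n_{i+1}$ values of $z$, and $n_{i+1}\ge64$. We may thus fix vectors $u_z\in\Omega_{i+1}$, one for each $z$, as in Claim~\ref{claim:code}. Define $g_i\colon\Omega_{i+1}\times\Omega_i\to\FF$ by
$$g_i\big(a,(z,w)\big)=\ang{a,u_z}+w\;.$$
For given $a$ and $c$, the solutions of $g_i(a,b)=c$ are the points $b=(z,\ang{a,u_z}+c)$, and at such a point $g_i(a',b)=c+\ang{a+a',u_z}$. Hence:
\begin{enumerate}
\item[(G1)] For each $a$, the map $g_i(a,\cdot)$ is uniform.
\item[(G2)] If $a\ne a'$, then at least a quarter of the solutions $b$ of $g_i(a,b)=c$ have $g_i(a',b)\ne c$.
\end{enumerate}

For a list $I=(i_1,\ldots,i_m)$ of positive integers put $\Omega_I=\prod_j\Omega_{i_j}$ and $\Omega_I^+=\prod_j\Omega_{i_j+1}$. For $a\in\Omega_I^+$ and $b\in\Omega_I$ let
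$$a*b=\big(g_{i_1}(a_1,b_1),\ldots,g_{i_m}(a_m,b_m)\big)\in\FF^m\;.$$
By (G1), the map $b\mapsto a*b$ is uniform for each $a$.

\begin{lemma}[Core lemma]\label{lem:core}
Let $I=(i_1,\ldots,i_m)$, let $\xi\colon X\to\Omega_I^+$ and $\eta\colon Y\to\Omega_I$ be uniform maps, let $c\in\FF^m$, and put
$$G=\{(x,y)\in X\times Y : \xi(x)*\eta(y)=c\}\;.$$
If $(\P,\Q)$ is $\ang{\delta,\eps}$-regular for $G$, where $0<\delta\le\frac12$, then for every $1\le j\le m$,
$$\err(\P,\xi_{\le j})\le 32\eps+8\delta+2^{14}\err(\Q,\eta_{\le j})^2\;.$$
\end{lemma}

\paragraph{Why does the bound not depend on $j$ or $m$?}
Suppose that $x$ and $x'$ share a cell but differ in one of their first $j$ labels. By (G2), a quarter of the neighbours $y$ of $x$ are separated from $x'$ by that label alone, however sparse $G$ is. If $\Q$ determines the first $j$ labels of $y$, this gives an empty rectangle inside a pair of cells, and regularity allows few of these. The argument does not care which label was used, so all levels are handled together.

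\paragraph{Why is the last term squared?}
The error coming out of the lemma will be fed back into it an unbounded number of times, and each round multiplies errors by $2^{O(k)}$. Thanks to the square, one round turns an error $\beta$ into $2^{O(k)}(\delta+\beta^2)$. For suitable $\beta,\delta=2^{-O(k)}$ this is again at most $\beta$.

\paragraph{From graphs to $k$-graphs.}
A vertex will be a sequence of blocks from $\Omega_1,\Omega_2,\ldots$. We assign a bit string to each $r$-tuple of vertices by applying $*$ to the string of its first $r-1$ vertices and to selected blocks of its last vertex. Lemma~\ref{lem:core} undoes one such step. After $k-1$ applications we find that if the partition determines $i$ blocks of each of the last $k-1$ vertices, then it determines $i+1$ blocks of the first. We then arrange for every vertex to play the role of the first.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:LB}

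We begin with two simple properties of partitions, which are proved in Subsection~\ref{subsec:deferred}. Let $\P,\Q,\E$ be partitions of $X$, $Y$ and $X\times Y$, respectively. We say that $\E$ is \emph{$\ang{\delta}$-good over $(\P,\Q)$} if each of its cells is contained in some $P\times Q$, with $P\in\P$ and $Q\in\Q$, and is $\ang{\delta}$-regular on $(P,Q)$.

\begin{claim}\label{claim:colour}
Let $\E$ be $\ang{\delta}$-good over $(\P,\Q)$ and let $\phi$ be a map defined on $X\times Y$. Then $\phi$ has a value $c$ such that $(\P,\Q)$ is $\ang{\delta,\,2\err(\E,\phi)}$-regular for $\phi^{-1}(c)$.
\end{claim}

Only a small part of a $(k-1)$-partition will matter to us. A \emph{$\ang{\delta}$-chain} on sets $(U_1,\ldots,U_k)$ consists of partitions $\Z_r$ of $U_r$ $(1\le r\le k)$ and $\E_r$ of $U_1\times\cdots\times U_r$ $(1\le r\le k-1)$, such that $\E_1=\Z_1$ and $\E_r$ is $\ang{\delta}$-good over $(\E_{r-1},\Z_r)$ for $2\le r\le k-1$.

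\begin{claim}\label{claim:restrict}
Let $\P$ be a $\ang{\delta}$-regular partition of a $k$-partite $k$-graph $H$. Let $U_1,\ldots,U_k$ be unions of clusters, one inside each vertex class, listed in any order, and suppose that the subgraph $H'$ induced on them has $\alpha|H|>0$ edges. Let $\Z_r$ consist of the clusters inside $U_r$, and let $\E_r$ consist of the cells of $\P^{(r)}$ inside $U_1\times\cdots\times U_r$. Then these partitions form a $\ang{\delta}$-chain, and $(\E_{k-1},\Z_k)$ is $\ang{\delta,\delta/\alpha}$-regular for $H'$.
\end{claim}

\subsection{Key inductive proof}

\paragraph{Set-up.}
Fix $k\ge2$ and $s\ge1$, and put
$$\delta=2^{-13k},\qquad \beta=2^{-6k-4}\;.$$
Define functions $A_r$ on the positive integers by $A_2(j)=j$ and, for $r\ge3$,
\begin{equation}\label{eq:A}
A_r(1)=1,\qquad A_r(j+1)=A_{r-1}\big(n_{A_r(j)}\big)\;.
\end{equation}
Since $n_i>i$, induction on $r$ shows that each $A_r$ is strictly increasing. We also have
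\begin{equation}\label{eq:growth}
n_{A_r(j)}\ge\Ack_r(j)\;.
\end{equation}
Indeed, for $r=2$ the stronger bound $n_j\ge\Ack_2(j)+8$ follows by induction on $j$. For $r\ge3$ we have $n_{A_r(1)}=10\ge\Ack_r(1)=2$, while~\eqref{eq:A} and induction give
$$n_{A_r(j+1)}\ge\Ack_{r-1}\big(n_{A_r(j)}\big)\ge\Ack_{r-1}(\Ack_r(j))=\Ack_r(j+1)\;.$$

Define lengths $\ell_k,\ldots,\ell_1$ by
$$\ell_k=s,\qquad \ell_{r-1}=\sum_{j=1}^{\ell_r}n_{A_r(j)+1}\;.$$
Let $M$ be any integer that exceeds $A_r(\ell_r)$ for all $2\le r\le k$, and let
$$W=\Omega_1\times\cdots\times\Omega_M\;.$$
For $v=(v_1,\ldots,v_M)\in W$ write $\pi_i(v)=(v_1,\ldots,v_i)$.

We next define uniform maps $f_r\colon W^r\to\FF^{\ell_r}$ for $1\le r\le k$. Let $f_1(v)$ be the concatenation of $v_2,\ldots,v_{\ell_2+1}$. For $r\ge2$, let $I_r=(A_r(1),\ldots,A_r(\ell_r))$. Given $x\in W^{r-1}$, cut the string $f_{r-1}(x)$ into $\ell_r$ consecutive \emph{pieces}, the $j$-th of length $n_{A_r(j)+1}$, and call the result $\xi^r(x)\in\Omega_{I_r}^+$. Given $y\in W$, let $\eta^r(y)=(y_{A_r(1)},\ldots,y_{A_r(\ell_r)})\in\Omega_{I_r}$. Both $\xi^r$ and $\eta^r$ are uniform. Put
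$$f_r(x,y)=\xi^r(x)*\eta^r(y)\;,$$
which is uniform by (G1). Finally, let
$$H_0=f_k^{-1}(0)\sub W^k\;,$$
a $k$-partite $k$-graph of density $2^{-s}$ on $k$ copies of $W$.

\begin{lemma}[One-sided bound]\label{lem:key}
Let $(\Z_r),(\E_r)$ be a $\ang{\delta}$-chain on $(W,\ldots,W)$ such that $(\E_{k-1},\Z_k)$ is $\ang{\delta,2^k\delta}$-regular for $H_0$ and $\pi_1$ is constant on each cell of $\Z_1$. Let $1\le i<A_k(s)$. If $\err(\Z_r,\pi_i)\le\beta$ for all $2\le r\le k$, then $\err(\Z_1,\pi_{i+1})\le\beta$.
\end{lemma}

\begin{proof}
For $2\le r\le k$ let $j_r$ be the largest $j$ with $A_r(j)\le i$; it exists since $A_r(1)=1$. Thus $j_k\le\ell_k$ and $j_2=i$. Put $j_1=n_2+\cdots+n_{i+1}$. We claim that for $r=k,\ldots,2$,
\begin{equation}\label{eq:pieces}
\text{the first $j_r$ pieces of $f_{r-1}$ contain at least $j_{r-1}$ bits,}
\end{equation}
so that in particular $j_{r-1}\le\ell_{r-1}$. For $r=2$ this is the definition of $j_1$. For $r\ge3$ we have
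$$A_{r-1}(j_{r-1})\le i<A_r(j_r+1)=A_{r-1}\big(n_{A_r(j_r)}\big)\;.$$
Hence $j_{r-1}<n_{A_r(j_r)}$, which is less than the length of piece number $j_r$ alone.

For $1\le r\le k-1$ let $\phi_r$ consist of the first $j_r$ bits of $f_r$, and put $e_r=\err(\E_r,\phi_r)$. Put also $e_k=2^{k-1}\delta$. We will show that for $2\le r\le k$,
\begin{equation}\label{eq:step}
e_{r-1}\le64e_r+\gamma,\qquad\text{where }\gamma=8\delta+2^{14}\beta^2\;.
\end{equation}

First we find a graph of the kind considered in Lemma~\ref{lem:core} for which $(\E_{r-1},\Z_r)$ is $\ang{\delta,2e_r}$-regular. For $r=k$ we take $H_0$, with the maps $\xi^k$ and $\eta^k$. For $r<k$, Claim~\ref{claim:colour} supplies a graph $\phi_r^{-1}(c)$. It is of the required kind, with the maps $\xi^r_{\le j_r}$ and $\eta^r_{\le j_r}$, because $\phi_r(x,y)=\xi^r_{\le j_r}(x)*\eta^r_{\le j_r}(y)$. In both cases Lemma~\ref{lem:core}, applied with $j=j_r$, gives
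$$\err(\E_{r-1},\xi^r_{\le j_r})\le64e_r+8\delta+2^{14}\err(\Z_r,\eta^r_{\le j_r})^2\;.$$
By~\eqref{eq:pieces}, $\phi_{r-1}$ is a function of $\xi^r_{\le j_r}$, so the left-hand side is at least $e_{r-1}$. Since $A_r(j_r)\le i$, the map $\eta^r_{\le j_r}$ is a function of $\pi_i$, so the error on the right-hand side is at most $\beta$. This proves~\eqref{eq:step}.

Iterating~\eqref{eq:step} yields
$$e_1\le64^{k-1}\Big(e_k+\frac{\gamma}{63}\Big)\le2^{6k-6}\big(2^k\delta+2^9\beta^2\big)=\frac\beta4+\frac\beta2\le\beta\;.$$
Now $\E_1=\Z_1$ and $\phi_1(v)=(v_2,\ldots,v_{i+1})$, while $v_1$ is constant on each cell of $\Z_1$. Therefore $\err(\Z_1,\pi_{i+1})=e_1\le\beta$.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let each vertex class $V_h$ be the disjoint union of two \emph{halves} $V_h^0$ and $V_h^1$, each a copy of $W$. Let $\V_0$ divide each of the $2k$ halves according to the value of $\pi_1$, so that $|\V_0|=2^{11}k$.

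The set $V_1\times\cdots\times V_k$ is the disjoint union of the $2^k$ \emph{boxes} $V_1^{\sigma_1}\times\cdots\times V_k^{\sigma_k}$, where $\sigma\in\{0,1\}^k$. The \emph{head} of such a box is the half $V_h^{\sigma_h}$, where $h$ is the least index with $\sigma_h=\cdots=\sigma_k$. Every half $V_h^b$ is the head of some box: let $\sigma$ consist of $h-1$ copies of $1-b$ followed by $k-h+1$ copies of $b$. List the $k$ halves of each box as $U_1,\ldots,U_k$, with the head first and the rest in any order, and place a copy of $H_0$ on $U_1\times\cdots\times U_k$. Let $H$ be the union of these copies. It has density $2^{-s}$, and each box contains $2^{-k}|H|$ of its edges.

Let $\P$ be a $\ang{\delta}$-regular partition of $H$ with $\P^{(1)}\prec\V_0$. For a half $U$, let $\Z(U)$ be the partition of $U$ into clusters. We prove by induction on $i$ that for $1\le i\le A_k(s)$,
\begin{equation}\label{eq:goal}
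\err(\Z(U),\pi_i)\le\beta\quad\text{for every half $U$.}
\end{equation}
For $i=1$ the error is $0$, since $\P^{(1)}\prec\V_0$. Suppose that~\eqref{eq:goal} holds for some $i<A_k(s)$, and let $U$ be a half. Take a box whose head is $U$. By Claim~\ref{claim:restrict} with $\alpha=2^{-k}$, the chain that $\P$ induces on this box satisfies the hypotheses of Lemma~\ref{lem:key}. Hence $\err(\Z(U),\pi_{i+1})\le\beta$, which completes the induction.

Now take $i=A_k(s)$. The map $\pi_i$ is uniform onto a set of size at least $2^{n_i}$. By~\eqref{eq:count}, \eqref{eq:goal} and~\eqref{eq:growth}, for any half $U$,
\[|\P^{(1)}|\ge|\Z(U)|\ge(1-\beta)2^{n_i}\ge n_i\ge\Ack_k(s)\;.\qedhere\]
\end{proof}

\subsection{Deferred proofs: properties of partitions}\label{subsec:deferred}

\begin{proof}[Proof of Claim~\ref{claim:colour}]
Pick a uniformly random representative in each cell of $\E$, and let $\psi$ assign to the whole cell the value of $\phi$ at its representative. The expected fraction of points at which $\psi\ne\phi$ is $e:=\err(\E,\phi)$. Fix a choice for which this fraction is at most $e$. Summing over the values $c$ of $\phi$, we get
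$$\sum_c|\phi^{-1}(c)\triangle\psi^{-1}(c)|\le2e|X||Y|=2e\sum_c|\phi^{-1}(c)|\;.$$
So for some $c$ the graph $G'=\psi^{-1}(c)$ differs from $\phi^{-1}(c)$ in at most $2e|\phi^{-1}(c)|$ pairs. On each $(P,Q)$, the graph $G'$ is a disjoint union of cells of $\E$, each of which is $\ang{\delta}$-regular on $(P,Q)$. Adding up their defining inequalities shows that $G'$ is $\ang{\delta}$-regular on $(P,Q)$ as well.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:restrict}]
Each cell of $\P^{(r)}$ lies in a product of $r$ clusters, so it is either contained in $U_1\times\cdots\times U_r$ or disjoint from it. Thus $\E_r$ is a partition of this product. If $r\ge2$, $F\in\E_r$ and $Z$ is the cluster of $F$ inside $U_r$, then $F_Z\in\E_{r-1}$. So Definition~\ref{def:regular}(i) shows that we have a $\ang{\delta}$-chain. Next apply Definition~\ref{def:regular}(ii) to the vertex class containing $U_k$. It gives a set of at most $\delta|H|=(\delta/\alpha)|H'|$ changes that makes the graph $\ang{\delta}$-regular on every $(E,Z)$ with $E\in\E_{k-1}$ and $Z\in\Z_k$. Keep those changes that lie in $U_1\times\cdots\times U_k$.
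\end{proof}

\section{Proof of Lemma~\ref{lem:core}}\label{sec:core}

\subsection{Small sets meet most neighbourhoods sparsely}

All norms are taken with respect to uniform probability measures. Given $I=(i_1,\ldots,i_m)$, $c\in\FF^m$ and $\varphi\colon\Omega_I\to\mathbb{R}$, define $T\varphi\colon\Omega_I^+\to\mathbb{R}$ by letting $T\varphi(a)$ be the average of $\varphi(b)$ over all $b$ with $a*b=c$.

\begin{claim}\label{claim:hyper}
$\norm{T\varphi}_4\le\norm{\varphi}_2$.
\end{claim}

\begin{proof}
Suppose first that $m=1$. Write $\varphi(z,w)=p(z)+(-1)^wq(z)$, and put $\mu=\Ex\,p$ and $\tau=\norm{q}_2$. Then $\mu^2+\tau^2\le\norm{p}_2^2+\norm{q}_2^2=\norm{\varphi}_2^2$. We have $T\varphi=\mu+h$, where
$$h(a)=(-1)^c\,\Ex_z\,q(z)(-1)^{\ang{a,u_z}}\;.$$
Clearly $|h|\le\tau$ everywhere. The vectors $u_z$ are distinct and nonzero, and there are at least four of them. By the orthogonality of characters, $\Ex\,h=0$ and $\Ex\,h^2\le\tau^2/4$. Using $4\mu h\le2\mu^2+2h^2$, we obtain
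$$\Ex(\mu+h)^4=\mu^4+\Ex\big[h^2(6\mu^2+4\mu h+h^2)\big]\le\mu^4+\frac{\tau^2}{4}(8\mu^2+3\tau^2)\le(\mu^2+\tau^2)^2\;.$$

For $m>1$, let $T'$ and $T''$ be the operators belonging to the first $m-1$ coordinates and to the last coordinate. For $b\in\Omega_{i_m}$ put $\psi_b=T'(\varphi(\cdot,b))$. If the first $m-1$ coordinates $a'$ are fixed, then $T\varphi(a',\cdot)$ is the image under $T''$ of the function $b\mapsto\psi_b(a')$. The case $m=1$, the triangle inequality and induction give, in this order,
\[\norm{T\varphi}_4^2\le\norm{\Ex_b\,\psi_b^2}_2\le\Ex_b\norm{\psi_b}_4^2\le\Ex_b\norm{\varphi(\cdot,b)}_2^2=\norm{\varphi}_2^2\;.\qedhere\]
\end{proof}

\subsection{One probability estimated in two ways}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Put $\theta=\err(\Q,\eta_{\le j})$. Let $S$ be the set of those $y\in Y$ for which at most half of the cell of $y$ has the same value of $\eta_{\le j}$ as $y$. By the definition of the error,
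$$|S|\le2\theta|Y|\;.$$
For each $Q\in\Q$, either $Q\sm S$ is empty, or it contains more than half of $Q$ and $\eta_{\le j}$ is constant on it.

Say that $x'\in X$ \emph{clashes} with $y\in Y$ if $\xi(x')*\eta(y)$ differs from $c$ in one of the first $j$ coordinates. A clashing pair is not an edge of $G$, and whether $x'$ clashes with $y$ depends on $y$ only through $\eta_{\le j}(y)$.

Choose $x\in X$ uniformly. Then choose, independently and uniformly, a point $x'$ from the cell of $x$ and a point $y$ from the neighbourhood $N(x)$ of $x$ in $G$. By (G1) all $x$ have the same degree, so $(x,y)$ is a uniformly random edge of $G$. We will estimate
$$\rho=\Pr[\,y\notin S\text{ and $x'$ clashes with $y$}\,]\;.$$

\paragraph{Upper bound.}
Let $G'$ witness that $(\P,\Q)$ is $\ang{\delta,\eps}$-regular for $G$. Fix $P\in\P$ and $Q\in\Q$, and put $Q^*=Q\sm S$. Let $P^*$ be the set of points of $P$ that clash with some member of $Q^*$, and hence with all of them. Put $\alpha_{P,Q}=|P^*|/|P|$. Given that $(x,y)\in P\times Q$, the event defining $\rho$ has probability at most $\alpha_{P,Q}$.

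Suppose that $\alpha_{P,Q}\ge\delta$. Then $Q^*$ is nonempty, so $|Q^*|>|Q|/2\ge\delta|Q|$. The regularity of $G'$ gives
$$e_{G'}(P^*,Q^*)\ge\tfrac14\,\alpha_{P,Q}\,e_{G'}(P,Q)\;.$$
Since $G$ has no edges between $P^*$ and $Q^*$, the left-hand side is at most $e_{G'\sm G}(P,Q)$. Therefore
$$\alpha_{P,Q}\,e_G(P,Q)\le\alpha_{P,Q}\,e_{G'}(P,Q)+e_{G\sm G'}(P,Q)\le4\,e_{G\triangle G'}(P,Q)\;.$$
The pairs with $\alpha_{P,Q}<\delta$ contribute at most $\delta|G|$ to the sum below, so
\begin{equation}\label{eq:upper}
\rho\le\frac1{|G|}\sum_{P,Q}\alpha_{P,Q}\,e_G(P,Q)\le\delta+4\eps\;.
\end{equation}

\paragraph{Lower bound.}
Call $x$ \emph{heavy} if more than an eighth of $N(x)$ lies in $S$. For $b\in\Omega_I$ let $\varphi(b)$ be the fraction of $\eta^{-1}(b)$ that lies in $S$. Since $\eta$ is uniform, the fraction of $N(x)$ that lies in $S$ is $T\varphi(\xi(x))$, and $\norm{\varphi}_2^2\le\Ex\,\varphi\le2\theta$. Since $\xi$ is uniform, Markov's inequality and Claim~\ref{claim:hyper} give
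$$\Pr[x\text{ is heavy}]\le8^4\norm{T\varphi}_4^4\le8^4(2\theta)^2=2^{14}\theta^2\;.$$

Now condition on $x$ and $x'$, and suppose that $x$ is not heavy and that $\xi_t(x)\ne\xi_t(x')$ for some $t\le j$. The label $\eta(y)$ is uniformly distributed on the product set $\{b:\xi(x)*b=c\}$. Hence $\eta_t(y)$ is uniformly distributed on the solutions $b_t$ of $g_{i_t}(\xi_t(x),b_t)=c_t$. By (G2), $x'$ clashes with $y$ with probability at least $1/4$. On the other hand, $y\in S$ with probability at most $1/8$. It follows that
\begin{equation}\label{eq:lower}
\rho\ge\frac18\Big(\err(\P,\xi_{\le j})-2^{14}\theta^2\Big)\;.
\end{equation}
Together, \eqref{eq:upper} and~\eqref{eq:lower} give $\err(\P,\xi_{\le j})\le32\eps+8\delta+2^{14}\theta^2$, as required.
\end{proof}

\end{document}
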